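\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate,parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\oM}{\ov{\cM}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\epsast}{\varepsilon^\circledast}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
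\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Regularity of logarithmic Gauss--Manin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a regularity theorem for the direct images of a regular connection along an arbitrary morphism of idealized smooth log schemes over $\CC$. Achinger obtained the case of a proper, smooth and exact morphism conditionally on a log semistable reduction conjecture. We need neither the conjecture nor any of the three hypotheses. We also show that the conjecture is false, even for projective saturated families with Zariski log structures, and we answer Achinger's question whether regularity can be tested near the associated points of a connection.
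\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne's theory of regular connections on smooth complex varieties \cite{Deligne} has three main results. The Existence Theorem identifies regular connections with analytic ones. The Comparison Theorem identifies their de Rham cohomology groups. The Regularity Theorem says that Gauss--Manin connections with regular coefficients are again regular, and it is this last result which supplies the examples coming from geometry.

Achinger \cite{Achinger} carried the theory over to idealized smooth log schemes, complementing the analytic correspondence of Ogus \cite{Ogus}. Such a log scheme $X$ is stratified by smooth varieties. On each stratum, a splitting of the log structure turns a logarithmic connection into an ordinary one, and a coherent module with an integrable logarithmic connection is called \emph{regular} if all these ordinary connections are regular. For the resulting category $\MIC_{\rm reg}(X/\CC)$, the Existence and Comparison Theorems are proved in full \cite[Theorem~1.2(a),(b)]{Achinger}. The Regularity Theorem \cite[Theorem~1.2(c)]{Achinger} is proved for proper, smooth and exact morphisms, assuming a conjecture on semistable reduction. The purpose of this article is to prove it with no hypothesis on the morphism, and to settle the conjecture.

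For a general morphism $f\colon Y\to X$, the Gauss--Manin connections are replaced by the cohomology sheaves $\cH^nf_+E$ of the direct image of logarithmic $\cD$-modules \cite{KT,Koppensteiner}. These need not be coherent over $\cD_X$, even for an open immersion, so we have to say what their regularity means. A coherent $\cD_X$-module is \emph{elementary} if it lives on a single closed log stratum and the residues act on it by scalars. A splitting makes such a module into an ordinary $\cD$-module on the stratum.

\begin{defin}[See Definition~\ref{def:qreg}]
A quasi-coherent $\cD_X$-module is \emph{quasi-regular} if all its elementary subquotients, over all strict \'etale $U\to X$, are regular holonomic in the classical sense.
\end{defin}

For $\cO_X$-coherent modules this is exactly Achinger's notion of regularity (Lemma~\ref{lem:qreg}). If the log structure is trivial, it means that the module is a union of regular holonomic submodules. Our main result is the following.

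\begin{thm}\label{thm:main}
Let $f\colon Y\to X$ be any morphism of idealized smooth log schemes of finite type over $\CC$, let $E$ be an object of $\MIC_{\rm reg}(Y/\CC)$, and let $n\in\ZZ$.
\begin{enumerate}[(a)]
\item \emph{(Regularity Theorem~\ref{thm:regularity})} The $\cD_X$-module $\cH^nf_+E$ is quasi-regular.
\item \emph{(Corollary~\ref{cor:GM})} If $f$ is smooth, then every $\cO_X$-coherent subquotient of the Gauss--Manin connection $R^nf_*(E\otimes\Omega^\bullet_{Y/X})$ is regular. In particular, if $f$ is smooth and proper, then $R^nf_*(E\otimes\Omega^\bullet_{Y/X})$ is an object of $\MIC_{\rm reg}(X/\CC)$.
\item \emph{(Corollary~\ref{cor:rh})} If $f$ is proper and log injective, then $\cH^nf_+E$ is regular holonomic in the sense proposed in \cite[Remark~4.13]{Achinger}.
\end{enumerate}
\end{thm}

Applied to an open immersion, (b) answers the question raised in \cite[Remark~4.7]{Achinger}: a connection is regular as soon as it is regular on an open subset containing its associated points (Corollary~\ref{cor:ass}). Part (c) should be compared with Koppensteiner's theorem on the preservation of holonomicity under projective direct images \cite{Koppensteiner}.

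We now turn to the conjecture. A \emph{good compactification} is an open immersion into a proper log scheme which is \'etale locally of the form
\begin{equation}\label{eqn:good}
\bA_{P,K}\times\Gm^r\hookrightarrow\bA_{P,K}\times\bA_{\NN^r},\qquad \bA_{P,K}=\Spec(P\to\CC[P]/(K)).
\end{equation}
Let $X$ be idealized smooth of dimension $\leq1$ and hollow, meaning that the non-units of $\cM_X$ map to zero in $\cO_X$. Let $Y\to X$ be smooth, proper and exact. Then \cite[Conjecture~4.21]{Achinger} predicts that, after a Kummer \'etale cover of $X$, the map extends to a smooth morphism $\ov Y\to\ov X$ between good compactifications.

\begin{thm}\label{thm:conj}
This conjecture is false. More precisely, it fails
\begin{enumerate}[(a)]
\item \emph{(Proposition~\ref{prop:monodromy})} for a projective family of normal crossings pairs over a curve with trivial log structure;
\item \emph{(Theorem~\ref{thm:saturated})} for a projective, smooth and saturated family with Zariski log structure over the product of $\Gm$ and the standard log point.
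\end{enumerate}
\end{thm}

The first example uses the monodromy of the branches of a divisor. The second shows that excluding such monodromy does not rescue the conjecture. There, a good compactification would force the boundary of a certain zonotope to produce a planar graph with too many edges.

The proof of Theorem~\ref{thm:main} therefore cannot go through a good compactification of the family. Instead, we use local cohomology to cut $Y$ into its log strata. This destroys smoothness and properness, so the general statement is needed even for the proper smooth case. A single stratum is easy to compactify over a compactification of the target, and Deligne's canonical extension then gives coherent lattices in the direct image. The key point is that a nonzero logarithmic covector at a general point of a divisor at infinity never pulls back to zero. This bounds the characteristic varieties of the lattices, and the bound is inherited by subquotients.

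Several of the tools are borrowed. Producing lattices from a logarithmic compactification is the idea of Katz's proof of the classical theorem \cite{Katz}. Lemma~\ref{lem:kashiwara} is a logarithmic form of Kashiwara's estimate \cite{Kashiwara}. The link between regularity and logarithmic characteristic varieties goes back to Ginzburg \cite{Ginzburg}; see also \cite{Wu}. A related semistable reduction problem, over thick log points, is studied by Motzkin and Temkin \cite{MT}, who likewise find that log smoothness cannot always be achieved.

\section{Preliminaries}

All schemes are of finite type over $\CC$. Log structures are fs and live on the \'etale site, and a smooth morphism of log schemes is a log smooth one. References to \cite{Achinger} use the numbering of the arXiv version of April 2023.

\subsection{Log strata and regular connections}\label{ss:strata}

A log scheme $X$ is \emph{idealized smooth} if \'etale locally it has a strict \'etale map to some $\bA_{P,K}$. We write $\ul X$ for its underlying scheme and $S_P=\bA_{P,P\setminus0}$ for the log point of a sharp monoid $P$. The affine space $\bA^d$ carries the trivial log structure. A \emph{log stratum} of $X$ is a connected component of a locus where the rank of $\oM^\gp_X$ is constant, with the reduced scheme structure and the induced log structure. Its underlying scheme is smooth, and every morphism maps log strata into log strata. A morphism $f$ is \emph{log injective} if all the maps $\oM_{X,f(y)}\to\oM_{Y,y}$ are injective.

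Let $T^*X$ be the vector bundle with sheaf of sections $\Omega^1_X=\Omega^1_{X/\CC}$. For a closed point $x$ of a log stratum $Z$ there is an exact sequence, functorial in $(X,x)$ \cite[Lemma~3.2]{Achinger}:
\begin{equation}\label{eqn:residue}
0\ra T_x^*\ul Z\ra T_x^*X\xrightarrow{\ {\rm res}\ }\oM^\gp_{X,x}\otimes\CC\ra0.
\end{equation}

We call a log stratum \emph{split} if it is isomorphic to $\ul Z\times S_P$. This always holds \'etale locally. Given such a splitting $\varepsilon$, an integrable connection $E$ on $Z$ is the same as an integrable connection $\epsast E$ on $\ul Z$ with a horizontal action of the abelian Lie algebra $\mathfrak t_P=\Hom(P^\gp,\CC)$ of \emph{residues} \cite[Proposition~3.7]{Achinger}.

Let $\MIC(X/\CC)$ be the category of coherent $\cO_X$-modules with an integrable logarithmic connection. Splittings on the log strata are classified by a map $\pi\colon X^\#\to X$, which is a torsor under a torus over each stratum. By definition, $E$ is \emph{regular} if $\epsast_{\rm univ}\pi^*E$ is regular in Deligne's sense. We use the following facts, which do not depend on the conjecture \cite[Lemma~4.3, Corollary~4.4, Proposition~4.5]{Achinger}.
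\begin{enumerate}
\item[(R1)] $E$ is regular if and only if for every log stratum $Z$, the connection $\epsast(E|_{Z'})$ is regular for some (equivalently, every) nonempty strict \'etale $Z'\to Z$ with a splitting $\varepsilon$.
\item[(R2)] Regularity is preserved by pull-backs, tensor products, subobjects, quotients and extensions.
\end{enumerate}

\subsection{Logarithmic $\cD$-modules and direct images}\label{ss:direct}

We recall the formalism of \cite{KT} and \cite[\S\S2--3]{Koppensteiner}. Let $X$ be idealized smooth, let $d_X$ be the rank of $\Omega^1_X$, and let $\omega_X=\Omega_X^{d_X}$. The ring $\cD_X$ is the enveloping algebra of the Lie algebroid $T_X=(\Omega^1_X)^\vee$, and $\gr\cD_X=\Sym T_X$ for the order filtration $F_\bullet$. A $\cD_X$-module will mean an $\cO_X$-quasi-coherent left module, that is, a quasi-coherent sheaf with an integrable connection.

A coherent $\cD_X$-module $M$ is noetherian and has a closed conic characteristic variety $\Ch(M)\subseteq T^*X$. Passing to a subquotient can only shrink it. If it lies in the zero section, then $M$ is $\cO_X$-coherent.

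For $f\colon Y\to X$ and a $\cD_Y$-module $M$, let
\[
\DR_f(M)=\Omega^\bullet_Y\otimes M\otimes f^*\cD_X
\]
be the de Rham complex of the tensor product connection on $M\otimes f^*\cD_X$. It is a complex of right $f^{-1}\cD_X$-modules, and
\[
\cH^nf_+M=R^{n+d_X}f_*\DR_f(M)\otimes\omega_X^{-1}.
\]
This functor has long exact sequences. It commutes with filtered colimits and with strict \'etale base change on $X$. A strict \'etale cover of $Y$ gives a \v Cech spectral sequence.

We need only an easy case of the composition law. Suppose that $g$ is an affine morphism whose differential is an isomorphism on $\Omega^1$, for example an affine strict \'etale map or the inclusion of a closed log stratum. Then $g_*$ is an exact functor on $\cD$-modules, and the projection formula gives
\begin{equation}\label{eqn:compose}
\cH^nf_+(g_*M)=\cH^n(fg)_+M,\qquad g_*\cH^nf_+M=\cH^n(gf)_+M
\end{equation}
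whenever the composite in question is defined.

We filter $\DR_f(M)$ by the subcomplexes with terms $\Omega^p_Y\otimes M\otimes f^*F_{k+p}\cD_X$, for $k\in\ZZ$. This filtration is exhaustive and bounded below. Its associated graded is the Koszul complex
\begin{equation}\label{eqn:koszul}
\bigl(\Omega^\bullet_Y\otimes M\otimes f^*\Sym T_X,\ f^*\xi\wedge-\bigr),
\end{equation}
where $\xi\in\Omega^1_X\otimes T_X$ is the tautological section. The next lemma is well known when the log structures are trivial \cite{DMSS}.

\begin{lemma}\label{lem:GM}
If $f$ is smooth, then $\cH^nf_+M$ is isomorphic to $R^nf_*(M\otimes\Omega^\bullet_{Y/X})$ with its Gauss--Manin connection.
\end{lemma}

\begin{proof}
Write $d=d_X$. The wedge product defines an $f^{-1}\cO_X$-linear inclusion of complexes
\[
\iota\colon f^*\omega_X\otimes\Omega^\bullet_{Y/X}\otimes M[-d]\ra\DR_f(M).
\]
Locally $\Omega^1_Y=f^*\Omega^1_X\oplus\Omega^1_{Y/X}$. Thus \eqref{eqn:koszul} is the tensor product of the graded module $\Omega^\bullet_{Y/X}\otimes M$ with the Koszul complex of the variables of a polynomial ring. It follows that $\iota$ is a filtered quasi-isomorphism.

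To compare the connections, let $X$ be affine with a basis $\eta_1,\dots,\eta_d$ of $\Omega^1_X$ consisting of closed forms. Let $\theta_i$ be the dual basis. Put $\eta=\eta_1\wedge\dots\wedge\eta_d$ and define $\hat\eta_i$ by $\eta_j\wedge\hat\eta_i=\delta_{ij}\eta$. Then $\DR_f(M)=(\Omega^\bullet_Y\otimes M)[\theta_1,\dots,\theta_d]$, with differential $\nabla+\sum_j\eta_j\wedge(-)\theta_j$.

Working in Godement resolutions, lift a relative cocycle to an absolute cochain $a$ and write $\nabla a=\sum\eta_j\wedge b_j$. By definition, the Gauss--Manin derivative of $[a]$ along $\theta_i$ is $[b_i]$. The differential of $\hat\eta_i\wedge a$ in $\DR_f(M)$ is $\eta\wedge b_i+(\eta\wedge a)\theta_i$. Hence $[\eta\wedge a]\theta_i=-[\eta\wedge b_i]$, and the passage from right to left modules removes the sign.
\end{proof}

\subsection{Critical covectors}

For $f\colon Y\to X$, let $\Lambda_f$ be the set of closed points $(x,\xi)\in T^*X$ such that $f^*\xi=0$ in $T^*_yY$ for some closed point $y\in f^{-1}(x)$.

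\begin{lemma}\label{lem:kashiwara}
If $f$ is proper and $E$ is an object of $\MIC(Y/\CC)$, then $\cH^nf_+E$ is $\cD_X$-coherent and its characteristic variety is contained in $\Lambda_f$.
\end{lemma}

\begin{proof}
We may take $X$ affine. For $M=E$, regard \eqref{eqn:koszul} as a bounded complex of coherent sheaves on $Y\times_XT^*X$. It is exact wherever $f^*\xi\neq0$. Since $Y\times_XT^*X$ is proper over $T^*X$, the hypercohomology of this complex is a finite $\Sym T_X$-module supported on $\Lambda_f$. By the spectral sequence of the filtered complex, $\gr H^*(Y,\DR_f(E))$ is a subquotient of this module. So the induced filtration on $H^*(Y,\DR_f(E))$ is good, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $f\colon Y\to X$ be any morphism and let $Z$ be a log stratum of $X$.
\begin{enumerate}[(a)]
\item The set $\Lambda_f\cap T^*\ul Z$ has dimension at most $\dim\ul Z$. Over a dense open subset of $Z$ it lies in the zero section.
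\item If $f$ is log injective, or if the stalks of $\oM_Z$ are $\NN$, then $\Lambda_f|_Z\subseteq T^*\ul Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By generic smoothness and noetherian induction, we can partition $\ul Z$, and each log stratum of $Y$ above it, into finitely many smooth locally closed pieces such that each piece upstairs is smooth over a piece of $\ul Z$. By \eqref{eqn:residue}, a covector in $\Lambda_f\cap T^*\ul Z$ pulls back to zero, as an ordinary covector, at some point of a piece upstairs. It is therefore conormal to a piece of $\ul Z$. The union of these conormal bundles has both properties.

(b) In both cases $\oM^\gp_{X,f(y)}\otimes\CC\to\oM^\gp_{Y,y}\otimes\CC$ is injective for $y$ above $Z$. In the second case this holds because a non-unit pulls back to a non-unit and $\oM^\gp_{Y,y}$ is torsion-free. So $f^*\xi=0$ implies ${\rm res}(\xi)=0$.
\end{proof}

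\section{Regularity of direct images}

\subsection{Quasi-regular modules}

Let $Z=\ul Z\times S_P$ be a closed split log stratum of $X$, with ideal $\cI$. Then
\[
\cD_X/\cI\cD_X=\cD_Z=\cD_{\ul Z}\otimes_\CC\Sym\mathfrak t_P.
\]

\begin{defin}\label{def:qreg}
\begin{enumerate}[(a)]
\item A coherent $\cD_X$-module $N$ is \emph{elementary} if, for some $Z$ as above, $\cI N=0$ and every element of $\mathfrak t_P$ acts on $N$ by a complex number. We write $\ul N$ for the resulting coherent $\cD_{\ul Z}$-module.
\item A $\cD_X$-module $M$ is \emph{quasi-regular} if for every strict \'etale $U\to X$ and every elementary subquotient $N$ of $M|_U$, the module $\ul N$ is regular holonomic.
\end{enumerate}
\end{defin}

Changing the splitting tensors $\ul N$ with a connection $d+\sum\lambda_i\,d\log u_i$, with $\lambda_i\in\CC$ and $u_i$ units \cite[Lemma~3.9]{Achinger}. So the splitting does not matter in (b). The modules $N$ and $\ul N$ have the same submodules. A good filtration of $\ul N$ is also good for $N$, so $\Ch(N)=\Ch(\ul N)\subseteq T^*\ul Z$.

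\begin{lemma}\label{lem:qreg}
\begin{enumerate}[(a)]
\item Quasi-regular modules are stable under subquotients, extensions and filtered colimits.
\item An object of $\MIC(X/\CC)$ is quasi-regular if and only if it is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case of subquotients is clear. An elementary subquotient of an extension of $M''$ by $M'$ is an extension of an elementary subquotient of $M''$ by one of $M'$. A coherent subquotient of $\varinjlim M_i$ is noetherian, and hence is a subquotient of some $M_i$.

(b) If $E$ is regular, then so are the subquotients of $E|_U$ by (R2), and $E$ is quasi-regular by (R1). Conversely, let $E$ be quasi-regular and let $Z$ be a closed split stratum of some $U$. The residues are commuting elements of the endomorphism algebra of $\epsast(E|_Z)$, which is finite dimensional. So $E|_Z$ has a finite filtration with elementary quotients, and $\epsast(E|_Z)$ is regular. We conclude by (R1).
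\end{proof}

\subsection{Compactifying a stratum}

The following lemma takes the place of semistable reduction. It makes no smoothness claim about the morphism $\ov f$.

\begin{lemma}\label{lem:compactify}
Let $Y=\ul Y\times S_Q$ with $\ul Y$ smooth and separated, and let $E$ be an object of $\MIC_{\rm reg}(Y/\CC)$. Let $X_1$ be an affine idealized smooth log scheme with a global chart. Let $\ov W$ be a simple normal crossings compactification of a smooth variety $W$, with the log structure given by its boundary. Then for every $f\colon Y\to X=X_1\times W$ there exist an idealized smooth $\ov Y$, a proper morphism $\ov f\colon\ov Y\to\ov X=X_1\times\ov W$, and a direct system $(\ov E_k)_{k\geq0}$ in $\MIC(\ov Y/\CC)$ such that
\[
\cH^nf_+E\simeq\varinjlim_k\,(\cH^n\ov f_+\ov E_k)|_X.
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. By the theorems of Nagata and Hironaka, there is an open immersion $j\colon\ul Y\to\ov Y$ into a smooth variety which is proper over the scheme underlying $\ov X$, such that $D=\ov Y\setminus\ul Y$ is a simple normal crossings divisor. We have to equip $\ov Y$ with a log structure to which $f$ extends.

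Let $P$ be the chart of $X_1$. The map $f$ sends $p\in P$ to a pair $(\theta(p),u(p))\in Q\oplus\cO(\ul Y)^\times$. Since $Q$ is sharp, there is a homomorphism $\lambda\colon Q\to\NN$ which is positive on $Q\setminus0$. After replacing $\lambda$ by a multiple, we have
\begin{equation}\label{eqn:twist}
{\rm div}\,u(p)+\lambda(\theta(p))D\geq0\qquad\text{for all }p\in P.
\end{equation}
Indeed, it suffices to arrange this for finitely many generators. If $\theta(p)\neq0$, a large multiple works. If $\theta(p)=0$, then $u(p)$ is the pull-back of the function $\alpha(p)$ on $X_1$, so it has no poles on $\ov Y$.

Now set
\[
\cM_{\ov Y}=\{(q,u)\in Q\oplus j_*\cO_{\ul Y}^\times\ :\ {\rm div}\,u+\lambda(q)D\geq0\},
\]
with $\alpha(0,u)=u$ and $\alpha(q,u)=0$ for $q\neq0$. If $h$ is a local equation of $D$, then $(q,u)\mapsto(q,uh^{\lambda(q)})$ identifies $\ov Y$ locally with the product of $S_Q$ and the log scheme of the pair $(\ov Y,D)$. Thus $\ov Y$ is idealized smooth. The map to $X_1$ extends as a map of log schemes by \eqref{eqn:twist}. The map to $\ov W$ extends because the preimage of the boundary of $\ov W$ lies in $D$.

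The sheaf $\Omega^1_{\ov Y}$ is generated by the ordinary forms with logarithmic poles along $D$ and the forms $d\log q$ for $q\in Q$. Let $\ov E$ be a canonical extension of the regular connection $\epsast E$ \cite[II, Proposition~5.4 and Th\'eor\`eme~5.9]{Deligne}. It is functorial, so the residues $\mathfrak t_Q$ preserve it. Hence the sheaves $\ov E_k=\ov E(kD)$ are objects of $\MIC(\ov Y/\CC)$, with union $j_*E$. As $j$ is affine, the assertion follows from \eqref{eqn:compose}.
\end{proof}

\subsection{The Regularity Theorem}

\begin{thm}[Regularity theorem]\label{thm:regularity}
Let $f\colon Y\to X$ be a morphism of idealized smooth log schemes over $\CC$ and let $E$ be an object of $\MIC_{\rm reg}(Y/\CC)$. Then $\cH^nf_+E$ is quasi-regular for all $n$.
\end{thm}

\begin{proof}
\emph{Step 1 --- reduction to $Y=\ul Y\times S_Q$ with $\ul Y$ smooth and separated.}
Suppose that the theorem holds in this case. By the \v Cech spectral sequence of an \'etale cover and Lemma~\ref{lem:qreg}(a), it is enough to treat a separated $Y$ with a strict \'etale map to some $\bA_{Q,J}$. For a face $F$ of $Q$, let $Y_F\subseteq Y$ be the locus where exactly the elements of $F$ are invertible. It is a disjoint union of log strata. They are split, as one sees by choosing a section of $Q^\gp\to(Q/F)^\gp$. We argue by induction on the number of faces with $Y_F\neq\varnothing$.

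Let $F$ be minimal among these faces. Then $Y_F$ is closed, and its ideal $\cI$ is generated by $\alpha(q_1),\dots,\alpha(q_r)$, where the $q_i$ generate the ideal $Q\setminus F$. Let $\mathcal C$ be the class of $\cD_Y$-modules $M$ such that all $\cH^nf_+M$ are quasi-regular. It is stable under filtered colimits. If it contains two terms of a short exact sequence, then it contains the third. Consider the bounded complex of $\cD_Y$-modules
\[
C^\bullet=\Bigl[E\ra\bigoplus_iE[\alpha(q_i)^{-1}]\ra\bigoplus_{i<j}E[\alpha(q_i+q_j)^{-1}]\ra\cdots\Bigr].
\]
The terms of positive degree lie in $\mathcal C$, by \eqref{eqn:compose} and the induction hypothesis.

For $q\in Q$, the module $E[\alpha(q)^{-1}]$ is the colimit of the connections $(E,\nabla-k\,d\log q)$, $k\geq0$, along multiplication by $\alpha(q)$. These connections are regular, because a splitting turns $d\log q$ into the logarithmic derivative of a unit. By (R2), every subquotient of a term of $C^\bullet$ is thus a filtered union of regular connections. This applies to the cohomology sheaves of $C^\bullet$, which are moreover $\cI$-power torsion.

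A regular connection killed by a power of $\cI$ is a successive extension of regular connections on $Y_F$. It therefore lies in $\mathcal C$, by \eqref{eqn:compose} and our supposition. So all cohomology sheaves of $C^\bullet$ lie in $\mathcal C$, as do all its terms of positive degree. It follows that $E=C^0$ lies in $\mathcal C$.

\emph{Step 2 --- holonomicity.}
From now on $Y=\ul Y\times S_Q$. Let $N$ be an elementary subquotient of $(\cH^nf_+E)|_U$, living on the stratum $Z$. We must show that $\ul N$ is regular holonomic. This is an \'etale local question, and the form of $Y$ is preserved by base change to an affine \'etale $X$-scheme. So we may assume that $U=X$ is affine and has a strict \'etale map to $\bA_{P,K}\times\bA^d$, with $P$ sharp, such that $Z$ is the preimage of $0\times\bA^d$.

Apply Lemma~\ref{lem:compactify} with $W$ a point. Being noetherian, $N$ is a subquotient of some $\cH^n\ov f_+\ov E_k$. By Lemma~\ref{lem:kashiwara},
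\[
\Ch(\ul N)\subseteq\Lambda_{\ov f}\cap T^*\ul Z,
\]
so $\ul N$ is holonomic by Lemma~\ref{lem:critical}(a).

\emph{Step 3 --- reduction to a product.}
Passing to composition factors, we may assume that $\ul N$ is simple. Near the generic point of its support, $\ul N$ is the direct image of a connection $V$ on a smooth closed subvariety $W\subseteq\ul Z$. By the definition of regularity \cite[Theorem~3.4.2 and Definition~6.1.1]{HTT}, we have to prove that $V$ is regular. For this we may shrink $X$ around the generic point of $W$.

Choose \'etale coordinates $z_1,\dots,z_d$ on $\ul Z$ with $W=\{z_1=\dots=z_c=0\}$, and lift them to $X$. After shrinking, they give an affine strict \'etale map
\[
g\colon X\ra\bA_{P,K}\times\bA^c\times W',
\]
where $W'\subseteq\bA^{d-c}$ is open and $W=g^{-1}(0\times0\times W')$ is finite \'etale over $W'$. By \eqref{eqn:compose}, $g_*N$ is a subquotient of $\cH^n(gf)_+E$. Moreover $V$ is a quotient of $g^*g_*V$, so it is regular if $g_*V$ is. We may therefore assume that
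\[
X=X_1\times W,\qquad X_1=\bA_{P,K}\times\bA^c,\qquad N=B\boxtimes V.
\]
Here $B=\CC[\partial_1,\dots,\partial_c]$ is the delta module at the origin of $\bA^c$, on which $P\setminus0$ acts by zero and $\mathfrak t_P$ acts by scalars.

\emph{Step 4 --- construction of a logarithmic lattice.}
Choose a simple normal crossings compactification $j\colon W\to\ov W$, and write $j$ also for $X\to\ov X=X_1\times\ov W$. Apply Lemma~\ref{lem:compactify} again. For some $k$ we have $N=M_1/M_2$ with $M_2\subseteq M_1\subseteq\ov M|_X$, where $\ov M=\cH^n\ov f_+\ov E_k$. Let $\ov M_i\subseteq\ov M$ be the preimage of $j_*M_i$. By Lemma~\ref{lem:kashiwara}, the module
\[
\ov N=\ov M_1/\ov M_2\subseteq j_*N=B\boxtimes j_*V
\]
is $\cD_{\ov X}$-coherent and satisfies $\Ch(\ov N)\subseteq\Lambda_{\ov f}$.

The module $B$ is simple over the Weyl algebra of $\bA^c$, with endomorphism ring $\CC$. Hence $\ov N=B\boxtimes\ov V$ for a $\cD_{\ov W}$-submodule $\ov V\subseteq j_*V$. This submodule is coherent over $\cD_{\ov W}$ and restricts to $V$ on $W$. The product of good filtrations shows that $\Ch(\ov N)=\Ch(B)\times\Ch(\ov V)$, and $\Ch(B)$ contains the zero covector at the origin. Consequently
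\[
\Ch(\ov V)\subseteq\Lambda_h,\qquad\text{where }h\colon\ov Y\to\ov X\to\ov W.
\]
Along the generic point of a component of $\ov W\setminus W$, the stalks of $\oM_{\ov W}$ are $\NN$. By both parts of Lemma~\ref{lem:critical}, $\Lambda_h$ lies in the zero section over a dense open subset of that component. As $\Ch(\ov V)$ is closed and conic, it lies in the zero section over a neighborhood in $\ov W$ of this generic point.

Thus, away from a subset of $\ov W$ of codimension at least two, $\ov V$ is a torsion-free $\cO$-coherent extension of $V$ on which the connection has logarithmic poles. By \cite[II, Th\'eor\`eme~4.1]{Deligne}, $V$ is regular.
\end{proof}

\begin{cor}\label{cor:GM}
If $f$ is smooth and $E$ is regular, then every $\cO_X$-coherent subquotient of the connection $R^nf_*(E\otimes\Omega^\bullet_{Y/X})$ is regular. If $f$ is also proper, then $R^nf_*(E\otimes\Omega^\bullet_{Y/X})$ is an object of $\MIC_{\rm reg}(X/\CC)$.
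\end{cor}

\begin{proof}
Combine the theorem with Lemmas~\ref{lem:GM} and~\ref{lem:qreg}. For proper $f$, the direct image is itself $\cO_X$-coherent.
\end{proof}

\begin{cor}\label{cor:ass}
Let $E$ be an object of $\MIC(X/\CC)$ and let $j\colon U\to X$ be an open subset containing the associated points of $E$. If $E|_U$ is regular, then so is $E$.
\end{cor}

\begin{proof}
The map $E\to j_*(E|_U)$ is injective, so Corollary~\ref{cor:GM} applies with $f=j$ and $n=0$.
\end{proof}

\begin{cor}\label{cor:rh}
If $f$ is proper and log injective and $E$ is regular, then $M=\cH^nf_+E$ is $\cD_X$-coherent and $\epsast_{\rm univ}\pi^*M$ is a regular holonomic $\cD$-module on $\ul X^\#$.
\end{cor}

\begin{proof}
Coherence is part of Lemma~\ref{lem:kashiwara}. For the rest we may work on a closed split stratum $Z$ with ideal $\cI$. By Lemmas~\ref{lem:kashiwara} and~\ref{lem:critical}, $\Ch(M/\cI M)$ is a subset of $T^*\ul Z$ of dimension at most $\dim\ul Z$. So $M/\cI M$ is coherent and holonomic over $\cD_{\ul Z}$. Its endomorphism algebra is then finite dimensional, and so it has a finite filtration with elementary quotients $N$. Each $\ul N$ is regular holonomic by the theorem. Finally, $\epsast_{\rm univ}\pi^*N$ is the exterior product of $\ul N$ with a connection $d+\sum\lambda_i\,d\log u_i$ on a torus.
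\end{proof}

\section{Semistable reduction over a hollow curve}

This section proves Theorem~\ref{thm:conj}. It is independent of the previous one.

\subsection{An obstruction from monodromy}

Let $X=\bP^1\setminus\{0,1,\infty\}$ with the trivial log structure, and let $Z'\to X$ be the Legendre elliptic curve. Let $\ZZ/2$ act on $Z'$ by translation by a nonzero $2$-torsion section, and on $\bP^1\times\bP^1$ by exchanging the factors. Put
\[
Y=(Z'\times\bP^1\times\bP^1)/(\ZZ/2).
\]
The image of $Z'\times(0\times\bP^1\cup\bP^1\times0)$ is a relative normal crossings divisor. With the associated log structure, $Y\to X$ is projective, smooth and exact.

\begin{prop}\label{prop:monodromy}
For no nonempty \'etale $X'\to X$ does $Y\times_XX'$ have a good compactification.
\end{prop}

\begin{proof}
We may take $X'$ connected, with smooth compactification $\ov X{}'$. The double locus of the divisor is the elliptic curve $Z=Z'/(\ZZ/2)$, and its two branches define the double cover $Z'\to Z$. Suppose that a good compactification exists. By \eqref{eqn:good}, the closure $\ov Z$ of $Z_{X'}$ is a smooth proper surface, and the double cover extends to an \'etale cover of $\ov Z$.

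The surface $\ov Z$ is birational to an elliptic surface over $\ov X{}'$ with a section and non-constant $j$-invariant. Hence $\pi_1(\ov Z)=\pi_1(\ov X{}')$ \cite[Chap.~II, \S2]{FM}. The double cover is therefore trivial on a general fiber of $Z\to X$. But the fibers of $Z'\to X$ are connected.
\end{proof}

\subsection{A polyhedral obstruction}

Let $L\subseteq\QQ^3$ be a lattice and let $\Gamma\subseteq\RR^3$ be a three-dimensional rational polytope. For a polytope $F$, write $\lin F$ for the linear space parallel to it. For a vertex $v$ of $F$, write $T_vF=\RR_{\geq0}(F-v)$.

\begin{defin}\label{def:decomp}
A \emph{product decomposition of width $k\in\RR$} is a finite family of pairs $(\Delta_z,F_z)$, with $\Delta_z\subseteq\RR^3$ a rational simplex and $F_z$ a nonempty face of $\Gamma$, such that:
\begin{enumerate}[(i)]
\item $L=(L\cap\lin\Delta_z)\oplus(L\cap\lin F_z)$ for every $z$;
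\item for every vertex $v$ of $\Gamma$, the polyhedra $\Delta_z+T_vF_z$ with $v\in F_z$ are distinct, and they are the maximal cells of a polyhedral subdivision of $kv+T_v\Gamma$.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:zonotope}
There exist $L$ and $\Gamma$ which admit no product decomposition of nonzero width.
\end{prop}

\begin{proof}
\emph{Step 1 --- the choice of $\Gamma$ and $L$.}
Fix $a_1,\dots,a_{13}\in\QQ^3$, any three of which are linearly independent, and let $\Gamma=\sum_i[0,a_i]$. The facets of this zonotope are parallelograms, two opposite ones for each pair $\{a_i,a_j\}$. Let $\delta>0$ be small. Constants implied by $O(\delta)$ will depend only on the $a_i$. We choose $L$ so that
\begin{enumerate}
\item[(L1)] every nonzero vector of $L$ has length at least $1$;
\item[(L2)] for each $i$, the orthogonal projection of $L$ to $a_i^\perp$ meets every disc of radius $\delta^2$.
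\end{enumerate}
To do so, take a real lattice $L'$ whose nonzero vectors have length $>1$, and in a basis of which the coordinates of each $a_i$ are linearly independent over $\QQ$. By Kronecker's theorem, a bounded segment of $\RR a_i$ is $\delta^2/2$-dense in $\RR^3/L'$. Any rational lattice close enough to $L'$ then satisfies (L1) and (L2).

Suppose that a product decomposition of width $k\neq0$ is given.

\emph{Step 2 --- the blocks.}
Cells with $F_z\neq\Gamma$ stay at bounded distance from the boundary of $kv+T_v\Gamma$, and any two translates of $T_v\Gamma$ overlap. So exactly one $z$ has $F_z=\Gamma$, and for it $\Delta_z$ is a point $w$. Since $w\in kv+T_v\Gamma$ for all $v$, we have $\ell(w)\leq k\max_\Gamma\ell$ for every linear form $\ell$. Applying this to $\pm\ell$ shows that $k>0$, and then $w\in k\Gamma$.

For a polyhedron $\Pi$ containing no line, let $I(\Pi)$ be the meromorphic continuation of $\ell\mapsto\int_\Pi e^\ell$. Brion's formula \cite{Brion} states that $I(\Pi)=\sum_vI(v+T_v\Pi)$ for a polytope $\Pi$, the sum being over its vertices. Applying it to the $F_z$ and to $\Gamma$, and using (i) and (ii), we get for $u>0$
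\begin{align*}
\sum_zI(\Delta_z+uF_z)&=\sum_ve^{u\ell(v)}\sum_{z\,:\,v\in F_z}I(\Delta_z+T_vF_z)\\
&=\sum_ve^{u\ell(v)}I(kv+T_v\Gamma)=I((k+u)\Gamma).
\end{align*}
The Fourier transform is injective, so the polytopes $\Delta_z+uF_z$ have disjoint interiors. Translate by $-w$, multiply by $1/u$, and let $u\to0$. We find that the polyhedra
\[
F_z+T_w\Delta_z,\qquad\text{for those $z$ such that $w$ is a vertex of $\Delta_z$},
\]
have disjoint interiors. We call them \emph{blocks}, and we call $F_z$ the \emph{type} of the block.

\emph{Step 3 --- the blocks around an edge.}
Let $v_0$ be a vertex of the smallest face of $\Gamma$ containing $w/k$. Call a facet $F$ \emph{free} if $v_0\notin F$; then $w\notin kF$. For a vertex $v$ of a free facet $F$, the wall $w+T_vF$ of the subdivision (ii) is an interior wall. So it bounds exactly one maximal cell other than $w+T_v\Gamma$. Hence there is exactly one block of type $F$, say $F+\RR_{\geq0}r_F$ with $r_F\in L$ primitive. By (i), $r_F$ generates $L/(L\cap\lin F)$. By (L1) and (L2), the unit vector $\hat r_F=r_F/|r_F|$ satisfies
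\begin{equation}\label{eqn:flat}
{\rm dist}(\hat r_F,\lin F)\leq2\delta^2.
\end{equation}

Call an edge $e=F\cap F'$ free if both facets $F$ and $F'$ are free. For a vertex $v$ of such an edge, the ray $w+T_ve$ is an interior cell of the subdivision. Going once around it, starting from $w+T_v\Gamma$, we find a chain of blocks
\[
F+\RR_{\geq0}r_0,\quad e+{\rm cone}(r_0,r_1),\quad\dots,\quad e+{\rm cone}(r_{l-1},r_l),\quad F'+\RR_{\geq0}r_l.
\]
Here $l\geq0$, $r_0=r_F$ and $r_l=r_{F'}$, and consecutive blocks share a facet $e+\RR_{\geq0}r_j$. Let $C_e$ be the union of the cones and rays in this chain. Projection along $e$ maps $C_e$ homeomorphically onto a plane sector. If $l>0$, then (i) shows that a point of $C_e$ which projects into the image of $L$ belongs to $L$.

\emph{Step 4 --- paths on the unit sphere.}
Let $e=F\cap F'$ be a free edge parallel to $a_i$. The unit vectors of $C_e$ form a path from $\hat r_F$ to $\hat r_{F'}$. We claim that some initial segment of this path stays within $O(\delta)$ of $\lin F$ and ends within $O(\delta)$ of the line $\RR a_i$.

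This is trivial if $\hat r_F$ is within $\delta$ of $\RR a_i$. Otherwise, by \eqref{eqn:flat}, the projection of $r_F$ makes an angle $O(\delta)$ with the line onto which $\lin F$ projects. So the path stays within $O(\delta)$ of $\lin F$ as long as its projection has turned by at most $10\delta$. There are now two cases.

If the whole sector has angle less than $10\delta$, then $\hat r_{F'}$ is within $O(\delta)$ of both $\lin F$ and $\lin F'$. Hence it is within $O(\delta)$ of $\RR a_i$, and we take the whole path.

Otherwise, the initial subsector of angle $10\delta$ contains a disc of radius $\delta^2$ centered at distance $\delta$ from the origin. By (L2) it contains a nonzero point of the image of $L$, of length at most $2\delta$. The point of $C_e$ above it lies in $L$, so it has length at least $1$. Its direction is thus within $2\delta$ of $\RR a_i$, and we stop there. This proves the claim.

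\emph{Step 5 --- a planar graph.}
Fix a pair $\{i,j\}$. One of the two facets parallel to $a_i$ and $a_j$ is free; call it $F$. Its two neighbors across the edges parallel to $a_i$ are disjoint, as one sees by projecting along $a_i$. So one of these edges, say $e$, is free. Likewise $F$ has a free edge $e'$ parallel to $a_j$. Let $x$ and $x'$ be the midpoints of $e$ and $e'$.

We build a path on the sphere of large radius $R$ about the origin, out of points $p+\rho c$ with $\rho>0$. First take $p=x$ and let $c$ run backwards along the segment which Step~4 gives for $e$. Then keep $c=\hat r_F$ and move $p$ straight from $x$ to $x'$. Finally keep $p=x'$ and let $c$ run along the segment for $e'$. Apart from its end points, this path lies in the interior of the union of the blocks of types $e$, $F$ and $e'$. By Step~2, the paths attached to disjoint pairs $\{i,j\}$ can therefore meet only at an end point of one of them.

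Rescale to the unit sphere. For $R$ large, the path for $\{i,j\}$ stays within $O(\delta)$ of the great circle through $\hat a_i$ and $\hat a_j$. It starts within $O(\delta)$ of one of $\pm\hat a_i$ and ends within $O(\delta)$ of one of $\pm\hat a_j$. These four points divide the great circle into four arcs. So a part of the path runs, up to $O(\delta)$, along the whole of one of these arcs, which we call $\gamma_{ij}$.

Two different arcs with a common index $i$ lie on great circles which meet only at $\pm\hat a_i$. Two arcs with disjoint pairs of indices can meet only by crossing transversally at interior points. If $\delta$ was chosen small enough, such a crossing would force the two paths to meet away from their ends, which is impossible. Thus the arcs $\gamma_{ij}$ form a simple graph embedded in the sphere, with $26$ vertices $\pm\hat a_i$ and $\binom{13}{2}=78$ edges. But such a graph has at most $3\cdot26-6=72$ edges.
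\end{proof}

\subsection{A saturated counterexample}

To extract a product decomposition from an arbitrary good compactification, we keep only the log canonical places, as in the theory of essential skeleta \cite{MN}.

\begin{lemma}\label{lem:toroidal}
Let $\phi\colon W'\to W$ be a proper morphism of toroidal embeddings, with $W$ strict. Suppose that the preimage of the open stratum of $W$ is the open stratum of $W'$, and that $\phi$ is an isomorphism there. Let $y$ be a zero-dimensional stratum of $W$, with cone $\tau$. Consider the zero-dimensional strata $z\in\phi^{-1}(y)$ whose cone $\sigma_z$ maps injectively to $\tau$. Then the images of these $\sigma_z$ are distinct, they are the maximal cones of a subdivision of $\tau$, and each $\sigma_z\to\tau$ is an isomorphism on lattices.
\end{lemma}

\begin{proof}
Let $\partial W$ and $\partial W'$ be the boundaries. The logarithmic Jacobian of $\phi$ defines an effective Cartier divisor $J$, supported on $\partial W'$, with
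\[
K_{W'}+\partial W'=\phi^*(K_W+\partial W)+J.
\]
A toroidal pair is log canonical, and its divisorial valuations of log discrepancy zero are exactly the toroidal ones. Hence the toroidal valuations of $W$ are exactly those toroidal valuations of $W'$ whose center is not contained in $J$.

Consider the strata of $W'\setminus J$ which map into a stratum having $y$ in its closure. Their cones map to $\tau$, and this collection of cones is closed under taking faces. The lattice points in the relative interior of such a cone parametrize, up to a finite monodromy group, the integer-valued toroidal valuations centered at that stratum. The map to $\tau$ sends each of these valuations to itself.

So each of these maps has fibers of bounded size on interior lattice points, and is therefore injective. Moreover, the interior lattice points of all these cones partition the lattice points of $\tau$. Thus the cones form a subdivision of $\tau$, with the induced lattices. Its maximal cones belong to the zero-dimensional strata $z\in\phi^{-1}(y)$ outside $J$. At any zero-dimensional stratum $z$ over $y$, the value of the logarithmic Jacobian is the determinant of $\sigma_z\to\tau$. So $z\notin J$ if and only if this map is injective.
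\end{proof}

We now construct the family. Take $L$ and $\Gamma$ as in Proposition~\ref{prop:zonotope}. The planes of the facets of $\Gamma$ cut $\RR^3$ into polyhedra, one of which is $\Gamma$. Replacing $\Gamma$ by a multiple, which only rescales widths, we may assume that all their vertices lie in $L$. The cones over these polyhedra define a toric variety which is projective over $\bA^1$ and has reduced special fiber $V_0$. So $V_0\to S_\NN$ is projective, smooth and saturated \cite{Tsuji}. Let $o\in V_0$ be the fixed point corresponding to $\Gamma$.

Choose an abelian threefold $A$ and finite maps $V_0\to\bP^3$ and $A\to\bP^3$. Compose the second with a general projective transformation, and set
\[
Y_0=V_0\times_{\bP^3}A,
\]
with the log structure pulled back from $V_0$. By Kleiman's theorem \cite{Kleiman}, $Y_0$ is locally cut out in $V_0\times A$ by three equations transversal to all log strata. Hence $Y_0\to S_\NN$ is projective, smooth and saturated, the closures of its strata are normal, and $Y_0\to V_0$ is \'etale over $o$.

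Fix $y\in Y_0$ over $o$. The strata of $Y_0$ having $y$ in their closure correspond to the nonempty faces of $\Gamma$. A vertex $v$ corresponds to an irreducible component $Y_v$. It is a strict toroidal embedding whose cone at $y$ is $T_v\Gamma$, with lattice $L$.

Let $X=\Gm\times S_\NN$, with coordinate $t$ on $\Gm$. Let $m\in\cM_X$ and $m_0\in\cM_{Y_0}$ be the images of the generator of $\NN$. For $i=0,1$, let $Y^{(i)}=\Gm\times Y_0$, mapped to $X$ by $t\mapsto t$ and $m\mapsto t^im_0$. Put $Y=Y^{(0)}\sqcup Y^{(1)}$. Then $Y\to X$ is projective, smooth and saturated, hence exact, and all the log structures are Zariski.

\begin{thm}\label{thm:saturated}
For no nonempty Kummer \'etale $X'\to X$ does $Y'=Y\times_XX'\to X'$ extend to a smooth morphism $\ov Y\to\ov X$ of good compactifications.
\end{thm}

\begin{proof}
Suppose that it does. By \eqref{eqn:good}, a good compactification induces a bijection on connected components, so we may assume that $X'$ is connected. The reduced schemes of $X'\subseteq\ov X$ are smooth curves $C\subseteq\ov C$. Choose a zero $b\in\ov C$ of $t$. Then $\oM_{\ov X,b}=\NN m'\oplus\NN s$, where $s$ is a local parameter of $\ov C$ and $\alpha(m')$ is nilpotent. Since $Y\to X$ is saturated, the reduced scheme of $Y'$ consists of two copies of $\ul Y_0\times C$.

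\emph{Step 1 --- the boundary of $\ov Y$.}
At a closed point $z\in\ov Y$ over $b$, the local form \eqref{eqn:good} gives $\oM_{\ov Y,z}=P_z\oplus\NN^r$. Here $P_z$ is the stalk of $\oM_{Y'}$ on the smallest stratum of $Y'$ having $z$ in its closure. Let $\rho_1,\dots,\rho_r$ be the projections onto the last $r$ factors. We claim that
\begin{equation}\label{eqn:rho}
\rho_j(s)>0\qquad\text{and}\qquad\rho_j(m')=0.
\end{equation}
As $Y'$ is proper over $X'$ and dense in $\ov Y$, the boundary of $\ov Y$ is the preimage of the boundary of $\ov X$. This gives the first assertion. Since $\ov Y\to\ov X$ is smooth, $\ov Y$ is \'etale locally cut out by a power of $\alpha(m')$ in a toroidal embedding. If $\rho_j(m')>0$, then the divisor corresponding to $\rho_j$ would be an irreducible component of $\ov Y$ contained in its boundary. This contradicts the density of $Y'$.

From now on we replace all schemes by their reductions. We then have $\cM^\gp_{\ov Y}=j_*\cM^\gp_{Y'}$, where $j$ is the inclusion, and similarly for $\ov X$. Indeed, in the reduced model \eqref{eqn:good}, a unit defined off the boundary is locally the product of a unit and a Laurent monomial in the last $r$ coordinates. This holds on each irreducible component, and the exponents agree because they can be read off on the smallest stratum.

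In particular, $m$ has a class $nm'+as$ in $\oM^\gp_{\ov X,b}$, with $n,a\in\ZZ$. On the part of $\ov Y$ coming from $Y^{(i)}$, the class of $m_0$ is then
\begin{equation}\label{eqn:width}
m_0=nm'+ks,\qquad k=a-i\,{\rm ord}_b(t).
\end{equation}
We choose $i$ such that $k\neq0$, and discard the other part.

\emph{Step 2 --- a map to the constant family.}
The irreducible components of $Y'$ are normal. By \eqref{eqn:good}, so are those of $\ov Y$, and they are toroidal embeddings. A rational map from a toroidal embedding to an abelian variety is a morphism: it extends to a toroidal resolution, and it contracts the fibers of the resolution, which are connected unions of rational varieties.

Since $\ul Y_0$ is finite over $A$, it follows that the identity of $\ul Y_0\times C$ extends to a morphism from each component of $\ov Y$ to $\ul Y_0\times\ov C$. By \eqref{eqn:good}, $Y'$ is dense in the intersection of any two components. So these morphisms glue to a continuous map $\phi\colon\ov Y\to\ul Y_0\times\ov C$.

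\emph{Step 3 --- the product decomposition.}
Let $z\in\phi^{-1}(y,b)$ be a closed point. The toric chart of $Y_0$ at $y$, together with $s$, gives a homomorphism
\[
\Hom(L,\ZZ)\oplus\ZZ m_0\oplus\ZZ s\ra\oM^\gp_{\ov Y,z}.
\]
Dually, we get a linear map from $\sigma_z=\Hom(\oM_{\ov Y,z},\RR_{\geq0})$ to $\RR^3\oplus\RR\oplus\RR$. The smallest stratum of $Y'$ having $z$ in its closure corresponds to a face $F_z$ of $\Gamma$. The dual cone of $P_z$ maps isomorphically onto the cone generated by $F_z\times\{1\}\times\{0\}$. By \eqref{eqn:rho} and \eqref{eqn:width}, $\rho_j$ maps to a positive multiple of $(c_j,k,1)$, for some $c_j\in\QQ^3$.

Keep only those $z$ which are zero-dimensional strata of $\ov Y$ and for which $\sigma_z\to\RR^5$ is injective. For these, let $\Delta_z$ be the simplex with vertices $c_1,\dots,c_r$. We check that the pairs $(\Delta_z,F_z)$ form a product decomposition of width $k$.

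Let $v$ be a vertex of $\Gamma$, and let $\ov Y_v$ be the closure of $Y_v\times C$ in $\ov Y$. It contains $z$ if and only if $v\in F_z$. In that case its cone at $z$ is the quotient of $\sigma_z$ by the ray lying over $(v,1,0)$. The map from this cone to the cone $T_v\Gamma\times\RR_{\geq0}$ of $Y_v\times\ov C$ at $(y,b)$ is induced by
\[
(x,h,h')\longmapsto(x-hv,h').
\]
It is injective if and only if $\sigma_z\to\RR^5$ is. The slice $h'=1$ of its image is $\Delta_z-kv+T_vF_z$. Lemma~\ref{lem:toroidal}, applied to $\ov Y_v\to Y_v\times\ov C$, thus gives condition (ii) of Definition~\ref{def:decomp}.

The lemma also identifies $L\oplus\ZZ$ with the lattice of the cone of $\ov Y_v$ at $z$. By \eqref{eqn:good}, this lattice is the direct sum of a sublattice of $\lin F_z\oplus0$ and a sublattice of the span of the vectors $(c_j-kv,1)$. Intersecting with $L\oplus0$ gives condition (i). As $k\neq0$, this contradicts Proposition~\ref{prop:zonotope}.
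\end{proof}

\begin{remark}
The two copies of $Y_0$ serve only to exclude the width $k=0$. The example relies on a complicated toric singularity, and we do not decide whether the conclusion of the conjecture holds for strictly semistable families. By Corollary~\ref{cor:GM}, the regularity of their Gauss--Manin connections does not depend on the answer.
\end{remark}

\end{document}
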